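\documentclass[aps,pre,onecolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\mean}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{A hierarchy of very large deviations of the free energy in the $p$-spin spherical model with a magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the probability that the free energy of the $p$-spin spherical model, with $p\ge3$ and a fixed magnetic field, exceeds its typical value. Contrary to a replica prediction, the field does not remove the very large deviations: the decay is exponential in the size $N$ only up to a wall, which we locate. What lies beyond depends on the parity of $p$. For odd $p$, each of the speeds $N^2,N^3,\dots,N^p$ governs its own interval of free energies. For even $p$, the speed jumps from $N$ to $N^p$. We obtain all the thresholds and the exact rate function at every speed larger than $N$. The results are rigorous and hold at any temperature.
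\end{abstract}

\maketitle

\section{Rare samples of mean-field spin glasses}

The free energy density $f_N$ of a mean-field spin glass is self-averaging. The samples in which it is atypically high are described by an estimate of the form
\begin{equation}
\Prob(f_N\ge f)\sim e^{-b_N I(f)}\,,
\end{equation}
where $b_N$ is the speed and $I$ the rate function. When $b_N=N$, one can look for $I$ through a Legendre transform of $\lim N^{-1}\log\E Z_N^n$, with $n$ a real number of replicas. When $b_N\gg N$ one speaks of very large deviations, and this route returns only an infinite rate.

The study of finite $n$ goes back to Kondor \cite{Kondor}. Dotsenko, Franz and M\'ezard \cite{DFM} considered negative $n$, and Parisi and Rizzo \cite{PR} examined the anomalous tail of the Sherrington-Kirkpatrick model. Rigorous results on the opposite tail were obtained by Talagrand \cite{TalLD} and recently by Chen \emph{et al.} \cite{CGKLM}. For the spherical model with $p=2$ and no field, random matrix theory gives the speed $N^2$ \cite{BAG,DM}.

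Pastore, Di Gioacchino and Rotondo \cite{PDR} treated the spherical model with $p\ge3$ by a one-step replica symmetry breaking calculation. They found very large deviations in zero field and left their speed open. In a uniform field, they concluded that $b_N\sim N$ and that the rate function is finite everywhere. Lacroix-A-Chez-Toine, Fyodorov and Le Doussal \cite{LFL} later studied the ground state in a \emph{Gaussian random} field, extending work on $p=2$ \cite{FLD,DZ}. Their replica calculation predicts a ``wall'' where the rate function diverges. In the same setting, Huang and Sellke \cite{HS} proved that the speed is at least $N^2$ beyond the zero-field ground state energy. Their bound does not identify the speed or the rate. Moreover, a Gaussian field can be switched off at a cost $e^{-O(N)}$, whereas a fixed field cannot.

Here we determine the very large deviations of the model of Ref.~\cite{PDR} in a fixed field. There is always a wall, so the rate function at speed $N$ is not finite everywhere. For odd $p$ the wall is not at the zero-field free energy, and it is followed by $p-1$ further regimes, with speeds $N^2,\dots,N^p$. For even $p$ a single regime follows, with speed $N^p$. We find the exact rate function in each of these regimes. Before the wall we prove that the speed is $N$, but we do not compute the rate.

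Section \ref{sec:results} defines the model and states the results. In Section \ref{sec:lower} we construct the samples that realize the deviations, and in Section \ref{sec:upper} we prove that they are optimal. Section \ref{sec:disc} discusses consequences and open questions. Two lemmas are proved in the appendices.

\section{Very large deviations of the $p$-spin spherical model in a magnetic field}
\label{sec:results}

The Hamiltonian is
\begin{equation}
H=-\sum_{i_1<\dots<i_p}J_{i_1\cdots i_p}\sigma_{i_1}\cdots\sigma_{i_p}-h\sum_i\sigma_i\,,
\end{equation}
with independent centered Gaussian couplings of variance $J^2p!/(2N^{p-1})$. The spins lie on the sphere $\mathbb S=\{|\sigma|^2=N\}$, with uniform probability measure $\dd\sigma$. We fix $p\ge3$, $\beta J>0$ and $h\ne0$. By symmetry we may take $h>0$. We put $\gamma=\beta J/\sqrt2$, $b=\beta h$ and $\bar\sigma=N^{-1}\sum_i\sigma_i$.

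Let $X_j$ be the Euclidean space of arrays indexed by the $j$-subsets $S$ of $\{1,\dots,N\}$. Let $v_j(\sigma)\in X_j$ have entries $(j!/N^j)^{1/2}\prod_{i\in S}\sigma_i$, so that $|v_j|\le1$ on $\mathbb S$. The normalized couplings form a standard Gaussian vector $g\in X_p$, and we study
\begin{equation}
\Phi_N(g)=\frac1N\log\int e^{W_g(\sigma)+bN\bar\sigma}\,\dd\sigma\,,\qquad W_g(\sigma)=\gamma\sqrt N\,g\cdot v_p(\sigma)\,.
\end{equation}
Up to a deterministic additive constant, $\Phi_N=-\beta f_N$. High free energies thus correspond to the events
\[
K=\{g:\Phi_N(g)\le x\}\,,\qquad P_N(x)=\Prob(K)\,.
\]
The function $\Phi_N$ is convex and $(\gamma/\sqrt N)$-Lipschitz.

\subsection{From the Crisanti-Sommers formula to the thresholds}

Let $U_1,\dots,U_p$ be the usual independent isotropic Hamiltonians, in which repeated indices are allowed, with $\E U_j(\tau)U_j(\tau')=N(\tau\cdot\tau'/N)^j$. For $U=\sum_j\gamma_jU_j$ and $\xi(q)=\sum_j\gamma_j^2q^j$, the Crisanti-Sommers formula \cite{CS}, proved in \cite{TalS,Chen}, states that
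\begin{equation}\label{CS}
\lim_{N\to\infty}\frac1N\E\log\int e^{U}\dd\tau=\cP(\xi):=\frac12\min_\zeta\Big\{\int_0^1\xi'\zeta\,\dd q+\int_0^{\hat q}\frac{\dd q}{\int_q^1\zeta}+\log(1-\hat q)\Big\}\,.
\end{equation}
The minimum is attained. It runs over distribution functions $\zeta$ on $[0,1]$ with $\zeta(\hat q)=1$ for some $\hat q<1$. It follows that $\cP$ is Lipschitz and strictly increasing in each $\gamma_j^2$.

For a magnetization $m$, define
\begin{equation}
c_j(m)=\gamma\binom pj^{1/2}m^{p-j}(1-m^2)^{j/2}\,,\qquad \xi_m^{k,s}(q)=s^2c_k(m)^2q^k+\sum_{j>k}c_j(m)^2q^j\,.
\end{equation}
For a bounded continuous function $F$ of $m$, define
\begin{equation}
\cF_A[F]=\sup_{|m|<1}\Big\{bm+Am^p+\tfrac12\log(1-m^2)+F(m)\Big\}\,,\qquad \cF[F]=\inf_{A\in\mathbb R}\cF_A[F]\,.
\end{equation}
The thresholds are
\begin{equation}
x_0=\cF_0\big[\cP(\xi_m^{1,1})\big]\,,\qquad x_k=\Psi_k(0)\,,\qquad\text{where}\quad \Psi_k(s)=\cF\big[\cP(\xi_m^{k,s})\big]\,,\quad 1\le k\le p\,.
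\end{equation}

The speed $N^2$ requires a variant of \eqref{CS}. For $\xi'(0)=0$ and a compactly supported probability measure $\nu$ on $\mathbb R$, let
\begin{equation}\label{Q}
\cQ(\nu,\xi)=\frac12\inf_{\zeta,u}\Big\{u-1-\int_0^1q\,\xi''\zeta\,\dd q+\int\Gamma_\zeta(u-\lambda)\,\nu(\dd\lambda)\Big\}\,,\qquad
\Gamma_\zeta(u)=\int_0^1\frac{\xi''(q)\,\dd q}{u-d(q)}-\log u\,.
\end{equation}
Here $\zeta$ is any distribution function on $[0,1]$, $d(q)=\int_q^1\xi''\zeta$, and $u>d(0)+\max\operatorname{supp}\nu$. Writing $c\nu$ for the image of $\nu$ under $\lambda\mapsto c\lambda$, we set
\begin{equation}
\Theta(\nu)=\cF\big[\cQ\big(\sqrt2\,c_2(m)\nu,\ \xi_m^{2,0}\big)\big]\,,\qquad
\cI(\nu)=\frac14\int\lambda^2\dd\nu-\frac12\iint\log|\lambda-\lambda'|\,\dd\nu\,\dd\nu-\frac38\,.
\end{equation}
Ben Arous and Guionnet \cite{BAG} proved that the spectral measure of a GOE matrix with off-diagonal variance $1/N$ obeys a large deviation principle with speed $N^2$ and good rate function $\cI$. The only zero of $\cI$ is the semicircle law $\nu_{\rm sc}$.

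\subsection{Speeds and rate functions}

Put $\Lambda(s)=\frac12(s^2-1)-\log s$.

\stmt{Theorem} \emph{As $N\to\infty$, $\Phi_N\to x_0$ in probability, and the following holds.}
\begin{itemize}
\item[(a)] \emph{For odd $p$, $x_0>x_1>\dots>x_p>0$. For even $p$, $x_0>x_1=\dots=x_{p-1}=\cP(\gamma^2q^p)>x_p=0$.}
\item[(b)] \emph{For $x_1<x<x_0$, $-N^{-1}\log P_N(x)$ stays between two positive constants for large $N$.}
\item[(c)] \emph{For $x_2<x<x_1$,}
\begin{equation}
-N^{-2}\log P_N(x)\to I_2(x):=\inf\big\{\cI(\nu):\ \Theta(\nu)\le x\big\}\in(0,\infty)\,,
\end{equation}
\emph{where $\nu$ runs over centered, compactly supported probability measures.}
\item[(d)] \emph{For $3\le k\le p$ and $x_k<x<x_{k-1}$,}
\begin{equation}
-N^{-k}\log P_N(x)\to\frac{\Lambda(s_k(x))}{k!}\,,
\end{equation}
\emph{where $s_k(x)\in(0,1)$ is the unique solution of $\Psi_k(s)=x$.}
\item[(e)] \emph{For $x<x_p$, $P_N(x)=0$ for large $N$.}
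\end{itemize}

The mechanism is as follows. The couplings split into sectors $j=0,\dots,p$, of dimension about $N^j/j!$. At magnetization $m$, sector $j\ge1$ acts as a $j$-spin interaction of strength $c_j(m)$, while sector $0$ is a uniform coupling that produces the term $Am^p$. At speed $N^k$ one can tune $A$, remove sectors $1,\dots,k-1$, and weaken sector $k$. For even $p$, a very negative $A$ forces $m=0$, where only sector $p$ acts. For odd $p$, a coupling that penalizes $m>0$ favors $m<0$. The magnetization then never vanishes, and every sector matters.

Part (a) follows from the definitions. Each function $F(m)=\cP(\xi_m^{k,s})$ satisfies $F(m)=F(0)+O(m^2)$. Since $b>0$, the supremum in $\cF_A[F]$ exceeds $F(0)$ and is attained at some $m\ne0$, where $c_k(m)\ne0$. Hence $\cF_A[\cP(\xi_m^{k,s})]$ is strictly increasing in $s\ge0$. For odd $p$, $\cF_A\to\infty$ as $|A|\to\infty$, so the infimum over $A$ is attained. Therefore $\Psi_k$ is strictly increasing and $x_p>0$. Also, $\Psi_k$ is continuous, $\Psi_k(1)=x_{k-1}$ for $k\ge2$, and $\Psi_1(1)\le x_0$. This proves (a) for odd $p$. For even $p$, letting $A\to-\infty$ gives $\cF[F]=F(0)$. This proves (a) again, with $\Psi_p(s)=\cP(s^2\gamma^2q^p)$.

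In the rest of the paper, $C$ and the constants implicit in $O(\cdot)$ do not depend on $N$.

\section{Samples that realize the deviations}
\label{sec:lower}

\subsection{Sectors of the couplings}

We use the classical decomposition of $X_p$ given by the Johnson scheme \cite{Delsarte}. Define $D:X_j\to X_{j-1}$ by $(Dw)_{S'}=\sum_{S\supset S'}w_S$. Let $\Pi_j$ be the orthogonal projection of $X_j$ onto $\ker D$, with $\Pi_0=1$. Define $L_j:X_p\to X_j$ by
\[
(L_jg)_S=\Big(\frac{(p-j)!}{N^{p-j}}\Big)^{1/2}\sum_{S'\supset S}g_{S'}\,.
\]
Row and column sums give $\|L_j\|^2\le\binom pj$. The identity $DD^*-D^*D=N-2j$ on $X_j$ gives the following standard facts.
\begin{itemize}
\item $X_p$ is the orthogonal sum of the spaces $V_j=L_j^*\ker D$, of dimension $n_j=\binom Nj-\binom N{j-1}$, and $L_jV_i=0$ for $i>j$.
\item On $\ker D$ one has $L_jL_j^*=\kappa_j^2$, where $\kappa_j^2=(p-j)!\,N^{j-p}\binom{N-2j}{p-j}=1+O(1/N)$. So $\iota_j=\kappa_j^{-1}L_j^*\Pi_j$ maps $\ker D$ isometrically onto $V_j$.
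\item For $w\in X_j$, $|(1-\Pi_j)w|^2\le|Dw|^2/(N-2j+2)$.
\end{itemize}
A standard Gaussian vector of $X_p$ can thus be written
\begin{equation}\label{Gz}
G=\sum_jG_j\,,\qquad G_j=\iota_jz_j\,,
\end{equation}
with independent standard Gaussian vectors $z_j\in X_j$. The components $(1-\Pi_j)z_j$ are auxiliary, and are always taken independent of the couplings.

Write $r=\sqrt{1-m^2}$ and $\one=(1,\dots,1)$. Expanding the products gives the exact formula
\begin{equation}\label{expand}
W_g(m\one+r\tau)=\sqrt N\sum_{j=0}^pc_j(m)\,L_jg\cdot v_j(\tau)\,.
\end{equation}
Moreover $(Dv_j)_{S'}=\sqrt{j/N}\,(v_{j-1})_{S'}\sum_{i\notin S'}\tau_i$. For $\tau\in\mathbb S$ it follows that
\begin{equation}\label{harm}
|(1-\Pi_j)v_j(\tau)|+|L_j^*v_j(\tau)-\iota_jv_j(\tau)|\le C\big(|\bar\tau|+N^{-1/2}\big)\,.
\end{equation}

\subsection{Free energy of the modified samples}

Parametrize $\sigma=m\one+r\tau$, with $m=\bar\sigma$ and $\tau\in\mathbb S\cap\one^\perp$. For continuous functions $t_j$ on $[-1,1]$,
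\begin{equation}\label{slice}
\frac1N\E\log\int e^{N(bm+Am^p)+\sum_jt_j(m)U_j(\tau)}\dd\sigma\to\cF_A\Big[\cP\Big(\sum_jt_j(m)^2q^j\Big)\Big]\,.
\end{equation}
Indeed, $m$ and $\tau$ are independent under $\dd\sigma$, and $m$ has density proportional to $(1-m^2)^{(N-3)/2}$. Since $\E\max|U_j|=O(N)$, we may take the $t_j$ constant on each of finitely many short intervals. On each interval we apply \eqref{CS} and Gaussian concentration.

The terms of $U_j$ with distinct indices have the law of $\sqrt Nz_j\cdot v_j(\tau)$. The other terms are independent of them and have variance
\begin{equation}\label{diag}
N\big(1-|v_j(\tau)|^2\big)\le\frac CN\sum_i\tau_i^4\,.
\end{equation}

Let $y_A=(A/\gamma)\sqrt N\,\iota_01\in V_0$, and fix numbers $s_j\ge0$. We claim that
\begin{equation}\label{meanbound}
\limsup\ \E\,\Phi_N\Big(y_A+\sum_{j\ge1}s_jG_j\Big)\le\cF_A\Big[\cP\Big(\sum_{j\ge1}s_j^2c_j^2q^j\Big)\Big]\,.
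\end{equation}
By \eqref{expand} and \eqref{harm}, $W_{y_A}=NAm^p+O(\sqrt N)$. By the same equations, the covariance of the random part of $W$ is uniformly within $O(\sqrt N)$ of that of $\sqrt N\sum_js_jc_j\,\Pi_jz_j\cdot v_j(\tau)$. By Gaussian interpolation, exchanging these two processes changes $\E\log Z$ by $O(\sqrt N)$. The second one is a conditional expectation of $\sum_js_jc_jU_j(\tau)$. Jensen's inequality and \eqref{slice} now give \eqref{meanbound}.

We shall also use the following consequence of Gaussian integration by parts. Let $\mean\cdot$ be a Gibbs average for $U$, with any deterministic reference measure on $\mathbb S$. If the centered process $X$ is jointly Gaussian with $U$, then
\begin{equation}\label{ibp}
|\E\mean X|\le2\sqrt{N\xi(1)}\,\big(\E\mean{\operatorname{Var}X(\tau)}\big)^{1/2}\,.
\end{equation}

We can now identify the typical value. The component $G_0$ has a negligible effect, so \eqref{meanbound} gives $\limsup\E\Phi_N\le x_0$. For the converse, consider the isotropic Hamiltonian $\gamma U_p(\sigma)$ in the field $b$. It has the covariance of $\sum_{j\ge0}c_j(m)U_j(\tau)$, with $U_0$ a Gaussian constant of variance $N$. By \eqref{slice}, its mean value of $N^{-1}\log Z$ tends to $x_0$. Its averaged Gibbs measure is invariant under the rotations that fix $\one$, so $\E\mean{\sigma_i^4}\le C$. By Jensen's inequality, \eqref{diag} and \eqref{ibp}, removing the terms with repeated indices lowers $\E\log Z$ by at most $O(\sqrt N)$. Hence $\E\Phi_N\to x_0$. Gaussian concentration gives convergence in probability, and $P_N(x)\le e^{-cN}$ for $x<x_0$.

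\subsection{Rescaling one sector}

Let $k\ne2$, and let $s\in(0,1)$ satisfy $\Psi_k(s)<x$. Choose $A$ and $\epsilon>0$ such that $\cF_A[\cP(\xi_m^{k,s})]<x-\epsilon$. Consider the independent events
\[
\mathcal A=\{|G_0+\dots+G_{k-1}-y_A|\le1\}\,,\qquad \mathcal A'=\{\Phi_N(y_A+G_k+\dots+G_p)\le x-\epsilon\}\,.
\]
For large $N$ they imply $G\in K$. Estimating the volume of a unit ball gives
\begin{equation}\label{pin}
\log\Prob(\mathcal A)\ge-C\big(N+N^{k-1}\log N\big)\,.
\end{equation}
Let $\mathbb Q$ be the law in which $G_k$ is multiplied by $s$. Its relative entropy is $n_k\Lambda(s)$. By \eqref{meanbound} and concentration, $\mathbb Q(\mathcal A')\to1$. The entropy inequality gives
\[
-\log\Prob(\mathcal A')\le\frac{n_k\Lambda(s)+\log2}{\mathbb Q(\mathcal A')}\,.
\]
For $k=1$ and $x>x_1$, a small $s$ yields $P_N(x)\ge e^{-CN}$, which completes (b). For $k\ge3$, letting $s\uparrow s_k(x)$ yields
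\begin{equation}\label{lowerk}
\limsup\ -N^{-k}\log P_N(x)\le\Lambda(s_k(x))/k!\,.
\end{equation}

\subsection{Deforming the spectrum of the quadratic sector}

Take finitely many orthogonal subspaces of $\mathbb R^N$, of dimensions $N(w_i+o(1))$, and numbers $a_i$. We require $w_i,a_i>0$ and $\sum w_i=\sum a_i=1$. We call \emph{product measure} the law $\pi$ of a sum of independent vectors, each uniform on the sphere of squared radius $Na_i$ in its subspace. Its entropy is $\Sigma(\pi)=\frac12\sum_iw_i\log(a_i/w_i)$. The uniform measure on $\mathbb S$ is a product measure with $\Sigma=0$. The next lemma is proved in Appendix \ref{app:quad}.

\stmt{Lemma 1} \emph{Let $\xi'(0)=0$. Let $M_N$ be symmetric matrices of bounded norm whose spectral measures converge to $\nu$.}
\begin{itemize}
\item[(i)] \emph{For every $\epsilon>0$ there are product measures $\pi$, with fixed $w_i$ and $a_i$, such that for large $N$}
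\[
\Sigma(\pi)+\frac1{2N}\int\tau^TM_N\tau\,\dd\pi+\frac1N\E\log\int e^U\dd\pi\ge\cQ(\nu,\xi)-\epsilon\,.
\]
\item[(ii)] \emph{If $\lambda_{\max}(M_N)\to\max\operatorname{supp}\nu$, then $N^{-1}\E\log\int e^{\tau^TM_N\tau/2+U}\dd\tau\to\cQ(\nu,\xi)$.}
\end{itemize}

For a GOE matrix $M$, the process $\tau^TM\tau/\sqrt2$ has the law of $U_2$. Part (ii) therefore gives $\Theta(s\nu_{\rm sc})=\Psi_2(s)$. In particular $\Theta(\nu_{\rm sc})=x_1$, $\Theta(\delta_0)=x_2$, and $I_2(x)<\infty$ for $x>x_2$. Part (ii) also shows that $\cQ(c\nu,\xi)$ is convex in $c$, so $\Theta(s\nu)$ is convex in $s$.

Let $x_2<x<x_1$. Take a centered, compactly supported $\nu$ with $\cI(\nu)<\infty$ and $\Theta(\nu)<x$. Choose $A$ for which the corresponding value of $\cF_A$ is less than $x$. We view elements of $X_2$ as symmetric matrices with zero diagonal, and we complete $z_2/\sqrt N$ to a GOE matrix $M$ with an independent diagonal.

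Let $\chi$ be the quantile function of $\nu$, and fix a small $\eta>0$. Let $\mathcal B$ be the event that the ordered eigenvalues satisfy
\[
i\eta/N\le\lambda_i-\chi(i/N)\le(i+\tfrac12)\eta/N\quad\text{for all }i\,,
\]
and that $\max_i|M_{ii}|\le3\eta$. The eigenvectors are Haar distributed and $\nu$ is centered. Hence, given the first condition, the second holds with probability tending to one.

The eigenvalue density is $e^{3N^2/8+o(N^2)}\prod_{i<l}|\lambda_i-\lambda_l|\,e^{-N\sum\lambda_i^2/4}$. On $\mathcal B$ we have $\lambda_l-\lambda_i\ge\chi(l/N)-\chi(i/N)+(l-i)\eta/2N$ for $l>i$. Integration over the $N$ intervals and dominated convergence give
\begin{equation}\label{boxes}
\liminf N^{-2}\log\Prob(\mathcal B)\ge-\cI(\nu)-C\eta\,.
\end{equation}

Next we show that on $\mathcal B$, for large $N$ and uniformly in $\sigma$,
\begin{equation}\label{quadapprox}
W_{G_2}(\sigma)=c_2(m)\,\tau^TM\tau/\sqrt2+O(\eta N)\,.
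\end{equation}
Put $w=\Pi_2z_2$. We have $|z_2-w|\le CN^{-1/2}|Dz_2|=O(\sqrt N)$, so $\|w\|_{\rm op}=O(\sqrt N)$. Let $e_l$ be the elementary symmetric polynomials. Then
\[
(L_2v_p(\sigma))_{ii'}=\binom p2^{1/2}v_2(\sigma)_{ii'}\,\frac{(p-2)!}{N^{p-2}}\sum_{l+l'\le p-2}(-\sigma_i)^l(-\sigma_{i'})^{l'}e_{p-2-l-l'}(\sigma)\,.
\]
Newton's identities give $l!\,e_l(\sigma)/N^l=m^l+O(1/N)$ on $\mathbb S$. Each term with $l+l'\ge1$ thus contributes at most $C\|w\|_{\rm op}N^{-1/2}=O(1)$ to $w\cdot L_2v_p$. Since $Dw=0$, we have $w\cdot v_2(\sigma)=r^2w\cdot v_2(\tau)$. By \eqref{harm}, $w\cdot v_2(\tau)=z_2\cdot v_2(\tau)+O(1)$. Restoring the diagonal of $M$ costs $O(\eta N)$, and \eqref{quadapprox} follows.

At a further cost $O(\eta N)$, replace the eigenvalues of $M$ by $\chi(i/N)$. By interlacing, the compression of the new matrix to $\one^\perp$ has limit law $\nu$ and no outliers at either end. Condition on $M$ and repeat the proof of \eqref{meanbound}, with Lemma 1(ii) in place of \eqref{CS}. For small $\eta$, the conditional mean of $\Phi_N(y_A+G_2+\dots+G_p)$ then stays below $x$ by a fixed margin, uniformly on $\mathcal B$. Concentration, \eqref{pin} and \eqref{boxes} give $\limsup-N^{-2}\log P_N(x)\le\cI(\nu)$.

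If $\Theta(\nu)=x$, then $\Theta(s\nu)<x$ for $0<s<1$, by convexity and $\Theta(\delta_0)<x$. Since $\cI(s\nu)\to\cI(\nu)$ as $s\to1$, we conclude that
\begin{equation}\label{lower2}
\limsup\ -N^{-2}\log P_N(x)\le I_2(x)\,.
\end{equation}

\section{Optimality of the construction}
\label{sec:upper}

We couple a rare sample $Y\in K$ to a typical sample $G$. We then bound $\Phi_N(Y)$ from below with a trial Gibbs measure built from a noisy copy of $G$. Averaged over the noise, this measure spreads over so many states that it can barely detect the difference $Y-G$. The principle that many nearly orthogonal states suppress this tail is due to Huang and Sellke \cite{HS}; see also \cite{PV} for general convex functions. Here we need it sector by sector and with sharp constants.

\subsection{Three estimates}

The first estimate follows from Talagrand's proof of the Gaussian transport inequality \cite{TalT}. For related dimensional refinements see \cite{BGG}.

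\stmt{Lemma 2} \emph{Let $K$ be a convex set of standard Gaussian measure $e^{-\Delta}>0$, and let $V$ be a subspace of dimension $n$. There is a coupling of a standard Gaussian vector $G$ and a vector $Y\in K$ such that}
\[
\E|Y-G|^2\le2\Delta\,,\qquad n\Lambda(s)\le\Delta\,,\qquad\text{where } s=\E[Y\cdot G_V]/n>0
\]
\emph{and $G_V$ is the projection of $G$ onto $V$.}

\emph{Proof.} Give $Y$ the Gaussian law conditioned on $K$, whose relative entropy is $\Delta$. Use an orthonormal basis that extends a basis of $V$. Define successively $Y^i=\psi_i(G^i)$, where $\psi_i$ is the increasing map onto the law of $Y^i$ given the previous coordinates. These laws are log-concave, so $\psi_i$ is $C^1$.

Given the previous coordinates, put $a=\E\psi_i'(G^i)=\E[G^iY^i]$. The conditional relative entropy is
\[
\E\big[\tfrac12((Y^i)^2-1)-\log\psi_i'(G^i)\big]\ge\tfrac12\big(\E(Y^i)^2-1\big)-\log a\,.
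\]
The right side is at least $\Lambda(a)$, because $\E(Y^i)^2\ge a^2$. It is also at least $\frac12\E(Y^i-G^i)^2$, because $-\log a\ge1-a$. Sum over $i$ by the chain rule, and use that $\Lambda$ is convex and nonnegative. \hfill$\square$

\medskip
The second estimate shows that, for odd $p$, no sector of a sample in $K$ can be very large.

\stmt{Lemma 3} \emph{Let $p$ be odd. Uniformly in $g\in K$,}
\begin{equation}\label{apriori}
|L_0g|\le C\sqrt N\,,\qquad \|L_2g\|_{\rm op}\le C\sqrt N\,,\qquad |L_jg|\le CN^{j/2}\quad(j\ge1)\,.
\end{equation}
\emph{For fixed $|m|<1$ and product measures $\pi$ with fixed $w_i,a_i$, again uniformly in $g\in K$,}
\begin{equation}\label{restrict}
x\ge bm+\tfrac12\log(1-m^2)+\Sigma(\pi)+\frac1N\log\int e^{W_g(m\one+r\tau)-CN|\bar\tau|}\,\dd\pi-o(1)\,.
\end{equation}

\emph{Proof.} Since $W_g$ is odd, $NB:=\max_{\mathbb S}|W_g|=\max_{\mathbb S}W_g$. By polarization, the symmetric $p$-linear form of $W_g$ is bounded by $CNB$ on $\mathbb S^p$. So $W_g$ is $CB\sqrt N$-Lipschitz on the ball of radius $2\sqrt N$. It therefore exceeds $NB/2$ on a cap of fixed angular radius. This gives $x\ge B/2-b-C$, that is, $B\le C$.

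Now insert $\one$ in $p-j$ slots of the form. By \eqref{expand}, the symmetric tensor $L_jg$ has multilinear norm $O(\sqrt N)$. In particular, each of its $N^{j-1}$ fibers has length $O(\sqrt N)$. This proves \eqref{apriori}.

For \eqref{restrict}, restrict $\bar\sigma$ to within $1/N$ of $m$. A uniform point of $\mathbb S\cap\one^\perp$ is the rescaled projection of a uniform $\tau\in\mathbb S$, and lies within $\sqrt{2N}|\bar\tau|$ of it. The Lipschitz bound gives \eqref{restrict} for uniform $\pi$.

For general $\pi$, further restrict the squared lengths of the components of $\tau$ to $N(a_i\pm\delta)$. These lengths have a Dirichlet law and are independent of the directions. The restriction has probability at least $e^{N(\Sigma(\pi)-o(1))}$. Moving $\tau$ to the support of $\pi$ changes the exponent by $O(\sqrt\delta N)$. Let $\delta\to0$ slowly. \hfill$\square$

\medskip
For even $p$, \eqref{restrict} holds trivially with $m=0$ and uniform $\pi$, and this is the only case we shall need.

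Part (e) follows at once. For odd $p$, suppose that $K$ contains a point $g$ for infinitely many $N$. Along a subsequence, $\gamma L_0g/\sqrt N\to A$. Apply Jensen's inequality in \eqref{restrict} with uniform $\pi$. Since $\int v_j\,\dd\tau=0$ for $j\ge1$, we get $x\ge\cF_A[0]\ge x_p$. For even $p$, Jensen's inequality gives $\Phi_N\ge0=x_p$.

The third estimate concerns the trial measure. Fix $\rho\in(0,1)$ and a product measure $\pi$. Build $U=\sum_j\gamma_jU_j$ so that the part of $U_j$ with distinct indices is
\[
\sqrt N\big(\rho z_j+\sqrt{1-\rho^2}\,z_j'\big)\cdot v_j\,.
\]
The standard Gaussian vectors $z_j'$ and the coefficients with repeated indices are independent of everything else. Let $\mean\cdot$ be the average with respect to the Gibbs measure proportional to $e^U\dd\pi$. By rotational symmetry, $\E\mean\cdot$ is the average under $\pi$. Put $T_j=\E[\mean{v_j}\,|\,z]$, where $z=(z_0,\dots,z_p)$.

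\stmt{Lemma 4} \emph{Suppose that $k\ge3$ and $\gamma_j=0$ for $j<k$. Then $\E|T_j|^2\le CN^{-j/2}$ for $1\le j\le p$. If $\pi$ is uniform, then $T_j=\alpha_jz_j+\cR_j$, where $\alpha_j$ is a number, $\cR_j$ is orthogonal to all affine functions of $z$, and}
\[
|\alpha_j|\le C|\gamma_j|N^{1/2-j}\,,\qquad \E|\cR_j|^2\le CN^{2-k-j/2}\,.
\]

The proof is in Appendix \ref{app:chaos}.

Let $Y\in K$ be coupled to $z$. In \eqref{restrict}, apply the Gibbs inequality $\log\int e^{X}\dd\pi\ge\log\int e^U\dd\pi+\mean{X-U}$, and take expectations. The coordinates of $\tau$ under $\pi$ have bounded moments, and $\int|\bar\tau|\,\dd\pi=O(N^{-1/2})$. By \eqref{diag} and \eqref{ibp},
\[
\Big|\E\Big\langle U-\sqrt N\sum_j\gamma_jz_j\cdot v_j\Big\rangle\Big|\le3\xi(1)N\sqrt{1-\rho}+o(N)\,.
\]
Together with \eqref{expand}, this gives
\begin{equation}\label{master}
x\ge bm+\tfrac12\log(1-m^2)+\Sigma(\pi)+\frac1N\E\log\int e^U\dd\pi+\sum_{j=0}^p\mathcal E_j-3\xi(1)\sqrt{1-\rho}-o(1)\,,
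\end{equation}
where
\[
\mathcal E_j=N^{-1/2}\,\E\big[(c_j(m)L_jY-\gamma_jz_j)\cdot T_j\big]\,,\qquad T_0=1\,,\quad\gamma_0=0\,.
\]

\subsection{The speeds $N^k$ with $k\ge3$}

Let $x_k<x<x_{k-1}$ and $\Delta_N=-\log P_N(x)$. By \eqref{lowerk}, $\Delta_N=O(N^k)$. Lemma 2 with $V=V_k$ gives a coupling such that
\[
\E|Y-G|^2\le CN^k\,,\qquad n_k\Lambda(s_N)\le\Delta_N\,,\qquad s_N=\E[Y\cdot G_k]/n_k\,.
\]
Pass to a subsequence that realizes $\liminf\Delta_N/N^k$ and along which $s_N\to s\in(0,\infty)$. For odd $p$, we may also assume by \eqref{apriori} that $\gamma\E L_0Y/\sqrt N\to A$.

Fix $m$, with $m=0$ if $p$ is even. Use \eqref{master} with uniform $\pi$ and
\[
\gamma_j=0\ \ (j<k)\,,\qquad\gamma_k=s\,c_k(m)\,,\qquad\gamma_j=c_j(m)\ \ (j>k)\,.
\]
Then $\xi=\xi_m^{k,s}$. For even $p$, the terms $\mathcal E_j$ with $j<p$ vanish. For odd $p$, $\mathcal E_0\to Am^p$, and for $1\le j<k$ Lemmas 3 and 4 give
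\[
|\mathcal E_j|\le CN^{-1/2}N^{j/2}N^{1-k/2-j/4}=CN^{(j+2-2k)/4}\to0\,.
\]

Now let $j\ge k$. The remainder $\cR_j$ is orthogonal to $z_j$ and to $L_jG$, and
\[
|\E[L_j(Y-G)\cdot\cR_j]|\le CN^{k/2}N^{1-k/2-j/4}=o(\sqrt N)\,,
\]
because $j\ge3$. Since $(1-\Pi_j)z_j$ is independent of $Y$, we have $\E[L_jY\cdot z_j]=\kappa_j\E[Y\cdot G_j]$. Hence
\begin{equation}\label{Ej}
\mathcal E_j=N^{-1/2}\alpha_j\Big(c_j\kappa_j\,\E[Y\cdot G_j]-\gamma_j\binom Nj\Big)+o(1)\,.
\end{equation}
For $j=k$, $\E[Y\cdot G_k]=s_Nn_k$. For $j>k$, $\E[Y\cdot G_j]=n_j+O(N^{(k+j)/2})$. In both cases the parenthesis in \eqref{Ej} is $o(N^j)$. As $\alpha_j=O(N^{1/2-j})$, we get $\mathcal E_j\to0$.

Let $N\to\infty$ and then $\rho\to1$. For odd $p$, $A$ and $s$ do not depend on $m$, so we obtain $x\ge\cF_A[\cP(\xi_m^{k,s})]\ge\Psi_k(s)$. For even $p$, we obtain $x\ge\cP(s^2\gamma^2q^p)=\Psi_p(s)$. Thus $s\le s_k(x)<1$. Since $\Lambda$ decreases on $(0,1)$,
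\[
\liminf\Delta_N/N^k\ge\Lambda(s)/k!\ge\Lambda(s_k(x))/k!\,.
\]
With \eqref{lowerk}, this proves (d).

\subsection{The speed $N^2$}

Let $p$ be odd and $x_2<x<x_1$. Fix $C_0>I_2(x)$, and put $G'=G_3+\dots+G_p$. Define
\[
\mathcal Y_N=\big\{y\in V_0\oplus V_1\oplus V_2:\ \Prob(y+G'\in K)\ge e^{-C_0N^2}\big\}\,.
\]
Then
\begin{equation}\label{split}
P_N(x)\le e^{-C_0N^2}+\Prob(G_0+G_1+G_2\in\mathcal Y_N)\,.
\end{equation}
For $j\le2$, $L_jg$ depends only on the component $y$ of $g$. So every $y\in\mathcal Y_N$ satisfies \eqref{apriori} for $j\le2$. In particular $|y|\le CN$, and the traceless matrix $M(y)=L_2y/\sqrt N$ has bounded norm. Let $\mathcal L$ be the set of subsequential limits of the spectral measures of $M(y_N)$, over all choices $y_N\in\mathcal Y_N$. It is a compact set of centered, compactly supported measures.

We claim that $\Theta\le x$ on $\mathcal L$. Take $y_N$ with limit law $\nu$, and assume that $\gamma L_0y_N/\sqrt N\to A$. Lemma 2, applied in $V_3\oplus\dots\oplus V_p$, gives $Y\in K$ with lower component $y_N$ and $\E|Y-G'|^2\le CN^2$.

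Fix $m$. In \eqref{master}, take $\gamma_j=c_j(m)$ for $j\ge3$ and $\gamma_j=0$ otherwise. Take the measure $\pi$ given by Lemma 1(i) for $M_N=\sqrt2\,c_2(m)M(y_N)$. Since $y_N$ is deterministic and $\pi$ is symmetric,
\[
\mathcal E_0\to Am^p\,,\qquad\mathcal E_1=0\,,\qquad\mathcal E_2=\frac1{2N}\int\tau^TM_N\tau\,\dd\pi\,.
\]
For $j\ge3$, Lemma 4 gives $|\E[L_j(Y-G')\cdot T_j]|\le CN^{1-j/4}=o(\sqrt N)$. What remains of $\mathcal E_j$ is $c_jN^{-1/2}\E\mean X$, where
\[
X(\tau)=(L_jG'-z_j)\cdot v_j=G'\cdot(L_j^*v_j-\iota_jv_j)-z_j\cdot(1-\Pi_j)v_j\,.
\]
By \eqref{harm}, $\int\operatorname{Var}X\,\dd\pi=O(1/N)$, so $\E\mean X=O(1)$ by \eqref{ibp}. Thus $\mathcal E_j\to0$. Let $N\to\infty$, $\rho\to1$ and $\epsilon\to0$, and take the supremum over $m$. This gives $x\ge\Theta(\nu)$, as claimed.

It remains to estimate the last term of \eqref{split}. Let $y=G_0+G_1+G_2$, and let $M$ be the GOE matrix built from $z_2$ as before. We have
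\[
L_2y=\kappa_2\Pi_2z_2+L_2(G_0+G_1)\,.
\]
When $y\in\mathcal Y_N$, the last term has length $O(\sqrt N)$ by \eqref{apriori}. The vector $(1-\Pi_2)z_2$ and the diagonal of $M$ are independent of $y$. With probability at least $1/2$, their lengths are $O(\sqrt N)$ and $O(1)$, respectively. In that case $M-M(y)$ has bounded Frobenius norm. By the Hoffman-Wielandt inequality, the two spectral measures are then at distance $o(1)$.

So, for large $N$, the last term of \eqref{split} is at most twice the probability that the spectral measure of $M$ lies in any given neighborhood of $\mathcal L$. The large deviation principle of \cite{BAG} gives
\[
\liminf\ -N^{-2}\log P_N(x)\ge\min\big(C_0,\ \min_{\mathcal L}\cI\big)\ge I_2(x)\,.
\]
With \eqref{lower2}, the limit exists and equals $I_2(x)$. The middle expression is positive, because $\mathcal L$ is compact and $\Theta(\nu_{\rm sc})=x_1>x$ excludes $\nu_{\rm sc}$ from $\mathcal L$. This proves (c) and completes the proof of the theorem.

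\section{Discussion}
\label{sec:disc}

A uniform field displaces the very large deviations of the $p$-spin spherical model without removing them. The rate function at speed $N$ is infinite for $x<x_1$, so the finiteness conclusion of Ref.~\cite{PDR} can hold only up to this wall. For even $p$, the wall is the zero-field value $\cP(\gamma^2q^p)$ of $\Phi_N$. For odd $p$, all the thresholds $x_1,\dots,x_{p-1}$ lie strictly above that value. Already for $p=3$ there are three different speeds on the same side of the typical free energy.

For odd $p$ and a weak field, the interval with speed $N$ is very narrow:
\[
0<x_0-x_1\le Ch^p\qquad(h\to0)\,.
\]
To see this, note that $\xi_m^{1,1}(1)-\xi_m^{1,1}(q)\le\gamma^2(1-q^p)$. Integration by parts in \eqref{CS} then gives $\cP(\xi_m^{1,1})\le\cP(\gamma^2q^p)$. Hence the maximizer $m_0$ in the definition of $x_0$ satisfies $|m_0|\le2b$. The minimizing $A$ in the definition of $x_1$ stays bounded as $b\to0$, as one sees by testing $m=\pm1/2$. Testing $m=m_0$ now gives $x_1\ge x_0-|A|(2b)^p-O(b^{2p-2})$.

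Several questions are not settled here. We have not computed the rate at speed $N$, nor the probability exactly at the thresholds. We have also kept $h$ fixed, so the crossover to a field that vanishes with $N$, proposed in Ref.~\cite{PDR}, remains to be described. Finally, the speeds depend on the restriction to distinct indices in the Hamiltonian. If repeated indices are allowed and $p$ is even, the couplings can generate the term $|\sigma|^p$, which is constant on the sphere, at a cost of order $N^{p/2+1}$. That model must therefore have a different hierarchy.

\appendix

\section{Gibbs averages with correlated disorder}
\label{app:chaos}

We prove Lemma 4. The starting point is Lata{\l}a's interpolation argument (see \cite[Sec.~1.4]{TalBook}) and Chatterjee's log-convexity argument for disorder chaos \cite{Chatterjee}. The additional step is an iteration that recovers the optimal exponent when there is no term of degree one or two.

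Let $U,U'$ be two copies of the Hamiltonian in which corresponding coefficients have correlation $t$. Sample replicas $\tau^l$ and $\tau'^l$ from their Gibbs measures, and write $\E_t$ for the full average. Put $R_{ll'}=\tau^l\cdot\tau'^{l'}/N$ and $R=R_{11}$. Every replica has law $\pi$, and all the $R_{ll'}$ have the same law. For a bounded function $f$ of the first $n$ replicas of each system, Gaussian integration by parts gives
\begin{equation}\label{deriv}
\frac{\dd}{\dd t}\E_tf=N\sum_{l,l'\le n+1}\epsilon_l\epsilon_{l'}\,\E_t\big[f\,\xi(R_{ll'})\big]\,,\qquad\epsilon_1=\dots=\epsilon_n=1\,,\quad\epsilon_{n+1}=-n\,.
\end{equation}
Note that $|\xi(R)|\le\xi(1)|R|^k$. We first show that, for every $t_*<1$ and every integer $n\ge1$,
\begin{equation}\label{sharp}
\phi_n(t):=\E_tR^{2n}\le C_nN^{-n}\qquad(0\le t\le t_*)\,.
\end{equation}

A product measure is sub-Gaussian, in the sense that $\int e^{u\cdot\tau}\dd\pi\le e^{C|u|^2}$. Hence $\E_0e^{\omega NR^2}\le2$ for some $\omega>0$. By H\"older's inequality, applied to each term of the exponential series,
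\[
\E_t\big[R_{ll'}^2e^{\theta NR^2}\big]\le\E_t\big[R^2e^{\theta NR^2}\big]\qquad(\theta\ge0)\,.
\]
By \eqref{deriv}, $\E_t\exp[(\omega-4\xi(1)t)NR^2]$ is thus nonincreasing while $4\xi(1)t\le\omega$. This proves \eqref{sharp} for some $t_*>0$.

Suppose that \eqref{sharp} holds up to $t_*$. Expanding the tensor $\mean{\tau^{\otimes2n}}$ in Hermite polynomials of the disorder gives $\phi_n(t)=\sum_\ell a_\ell t^\ell$, with $a_\ell\ge0$ and $\sum a_\ell\le1$. By H\"older's inequality, $\phi_n(t^{3/4})\le\phi_n(t)^{3/4}$. For $t\le t_*^{3/4}$ and every $n$, Markov's inequality then gives
\[
\Prob_t\big(|R|>N^{-1/3}\big)\le C_nN^{-n/12}\,.
\]
This probability is therefore smaller than any power of $N$. When $|R_{ll'}|\le N^{-1/3}$ we have $N|\xi(R_{ll'})|\le\xi(1)$, because $k\ge3$. So \eqref{deriv} yields
\[
\phi_n'\le4\xi(1)\phi_n+C_nN^{-n}\,.
\]
By Gronwall's lemma, \eqref{sharp} holds up to $t_*^{3/4}$. Finitely many iterations reach any value below $1$.

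Now take $f=v_j(\tau^1)\cdot v_j(\tau'^1)=j!\,e_j(y)$, where $y_i=\tau_i^1\tau_i'^1/N$. By Newton's identities, $f$ is a homogeneous polynomial of weighted degree $j$ in the power sums $\sum_iy_i^l$. The first of these is $R$. The others are bounded in absolute value by $(\sum_iy_i^2)^{l/2}$. Since the coordinates have bounded moments under $\pi$, every $L^n$ norm of $\sum_iy_i^2$ is $O(1/N)$. Hence every $L^n$ norm of $f$ is $O(N^{-j/2})$. Put $\varphi(t)=\E_tf$. Applying \eqref{deriv} twice, with H\"older's inequality and \eqref{sharp}, we find
\begin{equation}\label{phibounds}
\varphi(\rho^2)\le CN^{-j/2}\,,\qquad\varphi''(\rho^2)\le CN^{-j/2}\big(N^{1-k/2}\big)^2\,.
\end{equation}

Let $\mean{v_j}=\sum_\ell Q_\ell$ be the expansion by Hermite degree, so that $\varphi(t)=\sum_\ell t^\ell\,\E|Q_\ell|^2$. Conditioning on $z$ preserves the degree and multiplies the $L^2$ norm of $Q_\ell$ by at most $\rho^\ell$. Therefore $\E|T_j|^2\le\varphi(\rho^2)$. The part $\cR_j$ of $T_j$ of degree at least two satisfies
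\[
\E|\cR_j|^2\le\sum_{\ell\ge2}\rho^{2\ell}\,\E|Q_\ell|^2\le\varphi''(\rho^2)\,.
\]
With \eqref{phibounds}, these are the required bounds.

Finally, let $\pi$ be uniform. Flipping one spin, together with the corresponding signs of the coefficients, is then a symmetry. It shows that $\E T_j=0$, and that $(T_j)_S$ is uncorrelated with every coordinate of $z$ except $(z_j)_S$. By permutation symmetry, the affine part of $T_j$ is $\alpha_jz_j$. Integration by parts gives
\[
\alpha_j=\rho\gamma_j\sqrt N\,\E\big[\mean{(v_j)_S^2}-\mean{(v_j)_S}^2\big]=O\big(|\gamma_j|N^{1/2-j}\big)\,.
\]

\section{Free energy with a quadratic potential}
\label{app:quad}

We prove Lemma 1. First let $M_N$ have finitely many eigenvalues $\theta_i$, with multiplicities $N(w_i+o(1))$ and $w_i>0$. Take the eigenspaces as the subspaces of $\pi$. Under $\pi$, the process $U$ is a multi-species spherical model with covariance function $\xi(\sum_ia_iq_i)$, which is convex for $q_i\in[0,1]$. The Parisi formula of Bates and Sohn \cite[Theorem 1.3]{BS} therefore applies. We write it with $q=\sum_ia_iq_i$ as the integration variable, and with their multipliers equal to $a_iu_i/w_i$. It reads
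\[
\lim\frac1N\E\log\int e^U\dd\pi=-\Sigma(\pi)+\frac12\inf_{\zeta,\ u_i>d(0)}\Big\{\sum_ia_iu_i-1-\int_0^1q\,\xi''\zeta\,\dd q+\sum_iw_i\Gamma_\zeta(u_i)\Big\}\,.
\]

Laplace's method for the Dirichlet law of the squared lengths works as in \eqref{slice}. It shows that the limit in (ii) is the supremum over $(a_i)$ of
\[
\Sigma(\pi)+\frac12\sum_ia_i\theta_i+\lim\frac1N\E\log\int e^U\dd\pi\,.
\]
Here $\Sigma(\pi)$ cancels. The expression that remains is affine in $(a_i)$ and convex in $(\zeta,u_i)$. By concavity of its infimum in $(a_i)$, the supremum is unchanged if we close the simplex. The minimax theorem then exchanges supremum and infimum, replacing $\sum_ia_i(u_i+\theta_i)$ by $u=\max_i(u_i+\theta_i)$. As $\Gamma_\zeta$ is decreasing, the best choice is $u_i=u-\theta_i$. This is \eqref{Q}, and both parts of the lemma follow in this case.

For general $\nu$, note from \eqref{Q} that $\cQ$ increases when mass is moved to the right, and that it changes by $c/2$ under a translation by $c$. Moving each point of mass by at most $\epsilon$ thus changes $\cQ$ by at most $\epsilon/2$. Take a grid of mesh $\epsilon$ that avoids the atoms of $\nu$ and the top of its support.

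For (i), discard the $o(N)$ eigenvectors whose eigenvalues lie in cells of zero mass, and round the other eigenvalues down to the grid. The case already treated supplies $\pi$. Restricting the integral to a neighborhood of the support of $\pi$, as in Lemma 3, also gives the lower bound in (ii). For the upper bound in (ii), round the eigenvalues up, and move those in cells of zero mass to the upper end of the highest cell of positive mass. Because there are no outliers, this increases $M_N$ for large $N$. Letting $\epsilon\to0$ completes the proof.

\end{document}
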